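\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbf Y}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\paren}[1]{\left(#1\right)}

\title{Adaptive optimal learning rates for Kernel Conjugate Gradient and Partial Least Squares regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

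\begin{abstract}
We study kernel conjugate gradient (CG) regression and kernel partial least squares (PLS), regularized by early stopping. For bounded responses, we show that one stopping rule, followed by clipping, attains the minimax rate $n^{-2r/(2r+s)}$ in expectation for every regularity $r>0$ of the target and every intrinsic dimensionality $s\in(0,1]$. The rule has no tuning parameter and uses neither hold-out nor unlabeled data. The bound has no logarithmic factor and needs no supremum norm embedding. For $2r+s<1$, the best rate known for CG without unlabeled data was $(\log n/n)^{2r}$. We show that in this range no estimator with values in the kernel space can improve on $n^{-2r}$, so clipping cannot be dropped. A second calibration of the rule makes the unclipped estimators adaptive in stronger norms as well, including the norm of the kernel space.
\end{abstract}

\section{Introduction}

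This paper determines the learning rates that Krylov subspace methods attain in kernel regression when the number of iterations is chosen from the training data alone. We observe $n\ge2$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathcal X\times\R$ with
\[
Y=f^*(X)+\eps,\qquad \E[\eps|X]=0,\qquad f^*\in\mathcal L_2(P_X).
\]
Errors are measured in the norm $\norm{\cdot}_2$ of $\mathcal L_2(P_X)$. Let $k$ be a kernel with reproducing kernel Hilbert space $\cH$, and put $k_x=k(x,\cdot)$, $K_n=\frac1n(k(X_i,X_j))_{i,j}$ and $\Y=(Y_1,\dots,Y_n)^\top$. On $\R^n$ we use the scalar product $\inner{u,v}=\frac1n\sum_iu_iv_i$, with norm $\norm{\cdot}_n$, and the seminorm $\norm{v}_{K_n}^2=\inner{v,K_nv}$. A vector $\alpha\in\R^n$ defines the function $f_\alpha=\frac1n\sum_i\alpha_ik_{X_i}$.

Both methods considered here solve $K_n\alpha=\Y$ approximately over the Krylov space $\mathcal K_m=\mathrm{span}\{\Y,K_n\Y,\dots,K_n^{m-1}\Y\}$. Kernel CG \cite{BK10} and kernel PLS \cite{RT01} are given by
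\begin{equation}\label{eq:def}
\alpha_m^{\rm CG}=\arg\min_{\alpha\in\mathcal K_m}\norm{\Y-K_n\alpha}_{K_n},\qquad
\alpha_m^{\rm PLS}=\arg\min_{\alpha\in\mathcal K_m}\norm{\Y-K_n\alpha}_n .
\end{equation}
We write $\alpha_m^{\rm CG}=q_m^{\rm CG}(K_n)\Y$ and $\alpha_m^{\rm PLS}=q_m^{\rm PLS}(K_n)\Y$, with polynomials of degree at most $m-1$ that vanish for $m=0$. These polynomials depend on $\Y$, so both estimators are nonlinear. The iterations end at $m_{final}$, the number of distinct positive eigenvalues of $K_n$ on whose eigenspaces $\Y$ has a nonzero component. At that step both residuals lie in $\ker K_n$.

Blanchard and Kr\"amer \cite{BK10} proved that early stopped CG attains the rate $(\log^2(6/\gamma)/n)^{2r/(2r+s)}$ with probability $1-3\gamma$. Here $r$ measures the regularity of $f^*$ and $s$ the intrinsic dimensionality. Their threshold depends on $r$, $s$ and $\gamma$, and for $f^*\notin\cH$ they require unlabeled data and $r+s\ge1/2$. They asked for a rule that adapts to $r$ and $s$ without hold-out, for bounds in expectation, and for an extension to PLS. Later work, reviewed in Section~\ref{sec:disc}, met some of these requests separately. We meet all of them with one rule, over the whole range of $r$ and $s$, and without unlabeled data.

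\section{Main results}

Throughout, $k$ is measurable, $\cH$ is separable, and $k(x,x)\le\kappa$ for all $x$. We use one of two conditions on the noise.
\begin{list}{}{\setlength{\leftmargin}{0cm}}
\item {\bf (Bounded)}: $|Y|\le M$ almost surely.
\item {\bf (Bernstein)}: $\E[|\eps|^p|X]\le\frac12p!M^p$ almost surely, for all integers $p\ge2$.
\end{list}
The first implies the second with the same $M$, since it gives $\E[\eps^2|X]\le M^2$ and $|\eps|\le2M$. Let $K$ be the integral operator of $k$ on $\mathcal L_2(P_X)$, and set
\[
\cN(\lambda)=\tr\big(K(K+\lambda)^{-1}\big),\qquad \cN_n(\lambda)=\tr\big(K_n(K_n+\lambda)^{-1}\big).
\]
For $r>0$, $s\in(0,1]$ and $D\ge1$, the {\bf source condition} and the {\bf intrinsic dimensionality} condition are
\begin{align*}
\text{\bf SC($r$)}:&\quad f^*=K^ru\ \text{ with }\ \norm{u}_2\le\kappa^{-r}\rho,\\
\text{\bf ID($s$)}:&\quad \cN(\lambda)\le D^2(\lambda/\kappa)^{-s}\ \text{ for }0<\lambda\le\kappa .
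\end{align*}
The last inequality extends to all $\lambda>0$, because $\cN(\lambda)\le\kappa/\lambda$. As in \cite{BK10}, $r\ge1/2$ is the inner case and $r<1/2$ the outer case. The letters $C,c$ denote positive absolute constants, and $c(\cdot)$ depends only on its arguments. Their values may change from line to line.

The {\bf stopping rule} compares the CG residual with the size of pure noise at every scale $\lambda>0$. Given a level $\wh M$ and a number $L\ge1$, define
\[
|v|_\lambda^2=\inner{v,K_n(K_n+\lambda)^{-1}v},\qquad
\delta(\lambda)=4\wh M\sqrt{\frac{\cN_n(\lambda)+L}{n}} .
\]
Put $a_m=q_m^{\rm CG}(0)$ and $b_m=q_m^{\rm PLS}(0)$. Given $\lambda_0\ge0$, let $\wh m$ be the first $m\ge0$ for which at least one of the following holds:
\begin{itemize}
\item[{\bf (S1)}] $|\Y-K_n\alpha_m^{\rm CG}|_\lambda\le\delta(\lambda)$ for all $\lambda>0$;
\item[{\bf (S2)}] $m<m_{final}$, and either $a_m\ge1/\lambda_0$ or $b_{m+1}>4/\lambda_0$.
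\end{itemize}
Condition {\bf (S1)} holds at $m_{final}$. Condition {\bf (S2)} is a safeguard, which is void when $\lambda_0=0$. In all results, $\wh f$ stands for \emph{either} the CG \emph{or} the PLS estimator at step $\wh m$. We write $[t]=\max(-\wh M,\min(t,\wh M))$ for clipping at level $\wh M$.

\subsection{An oracle inequality without regularity assumptions}

\begin{theorem}\label{thm:oracle}
Let $L=1$ and $\lambda_0=0$. Suppose that either
\begin{itemize}
\item[(a)] {\bf (Bounded)} holds and $\wh M=\max_i|Y_i|$, or
\item[(b)] {\bf (Bernstein)} holds, $|f^*|\le M$ almost surely, and $\wh M=M$.
\end{itemize}
Then
\[
\E\big\|[\wh f]-f^*\big\|_2^2\le C\inf_{\lambda>0,\ g\in\cH}\left\{\norm{g-f^*}_2^2+\lambda\norm{g}_\cH^2+M^2\,\frac{\cN(\lambda)+1}{n}\right\}.
\]
\end{theorem}

In case (a) the only inputs of the procedure are the kernel and the sample. The infimum includes scales far below $1/n$, where empirical and population covariance operators need not be comparable.

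\subsection{Optimal rates for all regularities, without unlabeled data}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
In the setting of Theorem~\ref{thm:oracle}, suppose that {\bf SC($r$)} and {\bf ID($s$)} hold for some $r>0$ and $s\in(0,1]$. Then
\[
\E\big\|[\wh f]-f^*\big\|_2^2\le c(r,s)(M+\rho)^2\paren{\frac{D^2}{n}}^{\frac{2r}{2r+s}} .
\]
\end{theorem}

\subsection{Adaptation in stronger norms, without clipping}

Here $f^*$ need not be bounded. For $\theta=1/2$, the norm below is the norm of $\cH$.

\begin{theorem}\label{thm:strong}
Suppose that {\bf (Bernstein)}, {\bf SC($r$)} and {\bf ID($s$)} hold for some $r>0$ and $s\in(0,1]$. Let $\wh M=M$, $L=(1+\log n)^3$ and $\lambda_0=80\kappa\log n/n$. Then, for every $0\le\theta\le\min(r,1/2)$,
\[
\E\big\|K^{-\theta}(\wh f-f^*)\big\|_2^2\le c(r,s)\,\kappa^{-2\theta}(M+\rho)^2\max\left\{\paren{\frac{D^2}{n}}^{\frac1{2r+s}},\frac{\log n}{n}\right\}^{2(r-\theta)} .
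\]
If $r\ge1/2$, the same bound holds for $\|K^{-\theta}(\wh f-f^*)\|_2^2$ itself with probability at least $1-Cn^{-3}$.
\end{theorem}

When $2r+s>1$, and in particular in the inner case, this is the rate $n^{-2(r-\theta)/(2r+s)}$ with no logarithmic factor.

\subsection{Lower bounds}

Let $\mathcal X$ be the unit ball of $\ell_2$ with the linear kernel, so that $\kappa=1$. Let $\mathcal P(r,s)$ be the set of distributions satisfying {\bf (Bounded)}, {\bf SC($r$)} and {\bf ID($s$)} with $M=1$ and $\rho=D=2$.

\begin{theorem}\label{thm:lower}
Let $r>0$ and $s\in(0,1]$.
\begin{itemize}
\item[(a)] Every estimator $\tilde f$ satisfies $\sup_{\mathcal P(r,s)}\E\|\tilde f-f^*\|_2^2\ge c(r,s)\,n^{-2r/(2r+s)}$.
\item[(b)] If $r\le1/2$, every estimator $\tilde f$ with values in $\cH$ satisfies $\sup_{\mathcal P(r,s)}\E\|\tilde f-f^*\|_2^2\ge n^{-2r}/12$.
\end{itemize}
\end{theorem}

Part (a) is a standard bound \cite{CDV07,SHS09}. We prove it to confirm that it holds for bounded responses over the whole range. Part (b) shows that for $2r+s<1$ no stopping rule makes unclipped CG or PLS minimax optimal.

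\section{Discussion and comparison to other results}\label{sec:disc}

For kernel CG, Blanchard and Kr\"amer \cite{BK16} extended their bounds to stronger norms. They noted that hold-out gives adaptivity in $\mathcal L_2(P_X)$, and left adaptivity in stronger norms open. Lin and Cevher \cite{LC21} removed the need for unlabeled data. Their rate is $n^{-2r/(2r+s)}$ for $2r+s>1$ and $(\log n/n)^{2r}$ otherwise, for a threshold that depends on $r$, $s$ and the confidence level. To our knowledge these were the best bounds for CG. Theorem~\ref{thm:strong} attains them in expectation without knowledge of $r$ or $s$. For bounded targets, Theorem~\ref{thm:main} improves them by a power of $n$ whenever $2r+s<1$. For kernel PLS, Lin and Zhou \cite{LZ18} obtained optimal rates in the inner case, with adaptivity by cross-validation. Hucker and Rei\ss\ \cite{HR24} treat the same iteration in a Gaussian inverse problem. Their rule interpolates between iterates and adapts over a limited range of regularities.

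The idea behind {\bf (S1)} is not new. Weighted residuals were used by Blanchard and Math\'e \cite{BM12} and by Celisse and Wahl \cite{CW21}, and Jahn \cite{Jahn22} combines discrepancy principles across discretization levels. The closest rule is the multi-scale smoothed discrepancy principle of Nguyen and M\"ucke \cite{NM26}. They prove that it is adaptive in $\mathcal L_2(P_X)$ for \emph{linear} spectral methods in the \emph{inner} case, with sub-Gaussian noise of known variance. Lepskii's method gives adaptivity in stronger norms, again for linear methods in the inner case \cite{Mu18,BMM19}. Our contribution on this point is the analysis for the nonlinear Krylov methods, for every $r>0$, and, for bounded responses, without a known noise level.

For $2r+s<1$, optimal rates for ridge regression have been obtained under supremum norm embeddings \cite{SHS09,FS20}. Without such an assumption, Jun, Cutkosky and Orabona \cite{JCO19} reached the optimal rate for $r\le1/2$ with a clipped and randomized variant of ridge regression, tuned using $r$ and $s$. Their proof uses an exact identity for online ridge regression, and in finite dimension clipped least squares can be handled by leave-one-out arguments \cite{MVZ22}. Both approaches rely on the linearity of the estimator. We use instead an inequality that holds uniformly over $\cH$ and over all scales (Proposition~\ref{prop:transfer}).

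Theorem~\ref{thm:lower}(b) explains the exponent $2r$ in earlier bounds. It also explains the unlabeled data in \cite{BK10}: an $\cH$-valued estimator needs a total of at least $c(r,s)n^{1/(2r+s)}$ points to reach the optimal rate, even if all of them are labeled. The use of rare inputs to defeat linear predictors is in the spirit of Shamir \cite{Sh15}.

\section{Proofs}

We use the operator formulation of \cite{BK10}. Let $T:\cH\to\mathcal L_2(P_X)$ be the inclusion and $T_ng=(g(X_i))_{i\le n}$, so that $f_\alpha=T_n^*\alpha$, $K=TT^*$ and $K_n=T_nT_n^*$. Put $S=T^*T$ and $S_n=T_n^*T_n$. Unmarked norms are those of $\cH$ or of operators on $\cH$. For a function $f$, $\norm{f}_n$ is the norm of $(f(X_i))_{i\le n}$, and $\beps=(Y_i-f^*(X_i))_{i\le n}$ is the noise vector. We have
\[
|v|_\lambda=\big\|(S_n+\lambda)^{-1/2}T_n^*v\big\|\le\norm{v}_n,\qquad
\big\|(S_n+\lambda)^{1/2}h\big\|^2=\norm{h}_n^2+\lambda\norm{h}^2 .
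\]
The threshold $\delta$ is continuous, and
\begin{equation}\label{eq:mono}
\delta(\lambda)\ \text{is nonincreasing},\qquad \lambda\,\delta(\lambda)^2\ \text{is nondecreasing}.
\end{equation}
Concavity of $A\mapsto\tr(A(A+\lambda)^{-1})$ gives $\E\cN_n(\lambda)\le\cN(\lambda)$. Finally, put
\[
\lambda_*=\kappa(D^2/n)^{1/(2r+s)},\qquad\lambda_1=80\kappa\log n/n,\qquad\tl=\lambda/\kappa .
\]
Under {\bf ID($s$)},
\begin{equation}\label{eq:star}
\lambda\ge\lambda_*\quad\Longrightarrow\quad \cN(\lambda)/n\le\tl^{2r}\quad\text{and}\quad\tl\ge n^{-1/(2r+s)} .
\end{equation}
The four tools stated next are proved in the supplementary material.

\subsection{A deterministic bound for CG and PLS}

For $g\in\cH$ and $\mu\ge0$, define
\[
B(\lambda)=\lambda^{1/2}\norm{(I+S_n/\lambda)^{-\mu}g},\qquad
c_\mu=\max\Big\{2^\mu,\ \sup_{t\ge0}t(1+t)^\mu e^{-t/2}\Big\}.
\]
The function $\lambda^{-1/2}B(\lambda)$ is continuous and nondecreasing.

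\begin{proposition}\label{prop:det}
Fix the sample, $g\in\cH$ and $\mu\ge0$. Let $Z\ge0$ be such that
\begin{equation}\label{eq:Z}
|\Y-T_ng|_\eta\le\tfrac38\delta(\eta)+Z\qquad\text{for all }\eta>0 .
\end{equation}
Let $\lambda>0$ with $\lambda\ge\lambda_0$. Suppose that either $\lambda=\lambda_0$ or
\begin{equation}\label{eq:bal}
c_\mu B(\lambda)+Z\le\delta(\lambda)/8 .
\end{equation}
Then $\big\|(S_n+\lambda)^{1/2}(\wh f-g)\big\|\le C\big(\delta(\lambda)+c_\mu B(\lambda)+Z\big)$.
\end{proposition}

\subsection{Probabilistic tools}

The first tool transfers empirical errors to population errors. The truncation on the left is what allows arbitrarily small $\lambda$.

\begin{proposition}\label{prop:transfer}
There is a random variable $W\ge0$ with $\PP(W>t)\le3e^{-t}$ such that, simultaneously for all $h\in\cH$, $\lambda>0$ and $A>0$,
\[
\int\min(h^2,A^2)\,dP_X\le C\paren{\norm{h}_n^2+\lambda\norm{h}^2+A^2\,\frac{\cN_n(\lambda)+1+W}{n}} .
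\]
\end{proposition}

\begin{lemma}\label{le:noise}
Let $Z_0=\sup_{\eta>0}\big(|\beps|_\eta-\frac38\delta(\eta)\big)_+$.
\begin{itemize}
\item[(a)] Under {\bf (Bernstein)} with $\wh M=M$, we have $\PP(Z_0>0)\le Ce^{-c\sqrt L}$ and $\E Z_0^2\le CM^2e^{-c\sqrt L}/n$.
\item[(b)] Under {\bf (Bounded)} with $\wh M=\max_i|Y_i|$, we have $\E Z_0^2\le CM^2/n$.
\end{itemize}
\end{lemma}

For every $g\in\cH$, condition \eqref{eq:Z} holds with $Z=Z_0+\norm{f^*-g}_n$.

\begin{lemma}\label{le:cov}
There is an event $\Omega$, with $\PP(\Omega^c|X_i)\le n^{-3}$ for every $i$, such that $\Upsilon^2=4+n\mathbf 1_{\Omega^c}$ has the following properties.
\begin{itemize}
\item[(a)] $S+\eta\preceq\Upsilon^2(S_n+\eta)$ for all $\eta\ge\lambda_1$.
\item[(b)] Let $r\ge1/2$, $\mu=r-1/2$ and $\lambda\ge\max(\lambda_*,\lambda_1)$, and put $\Gamma=\norm{(S_n+\lambda)^{-\mu}S^\mu}$. Then $\E[\Upsilon^2\Gamma^2]\le c(r)$. With probability at least $1-Cn^{-3}$, we have $\Upsilon=2$, $\Gamma\le c(r,s)$ and $\cN_n(\lambda)\le8\cN(\lambda)+1$.
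\end{itemize}
\end{lemma}

In the inner case, {\bf SC($r$)} gives $f^*=Tf^*_\cH$ with $f^*_\cH=S^\mu w$, where $\mu=r-1/2$ and $\norm{w}\le\kappa^{-r}\rho$. For $g=f^*_\cH$ we then have $\norm{f^*-g}_n=0$ almost surely, and
\begin{equation}\label{eq:Binner}
B(\lambda)=\lambda^r\norm{(S_n+\lambda)^{-\mu}S^\mu w}\le\rho\,\tl^{r}\,\Gamma .
\end{equation}

\subsection{Proof of Theorems \ref{thm:oracle} and \ref{thm:main}}

Fix $g\in\cH$, $\mu\ge0$ and $\lambda>0$. Put $Z=Z_0+\norm{f^*-g}_n$ and $h=\wh f-g$. Consider a sample with $\wh M>0$. The index $\wh m$ does not change if we replace $\lambda_0=0$ by a number $\lambda_0\in(0,\lambda]$ so small that $1/\lambda_0$ exceeds all $a_m$ and $b_m$. We make this replacement.

Let $\eta$ be the largest point of $[\lambda_0,\lambda]$ at which \eqref{eq:bal} holds, and let $\eta=\lambda_0$ if there is none. By continuity, either $\eta=\lambda$ or $\delta(\eta)\le8(c_\mu B(\eta)+Z)$. Also $B(\eta)\le B(\lambda)$. Proposition~\ref{prop:det} at scale $\eta$ therefore gives
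\[
\big\|(S_n+\eta)^{1/2}h\big\|+\delta(\eta)\le c(\mu)\big(\delta(\lambda)+B(\lambda)+Z\big).
\]
We apply Proposition~\ref{prop:transfer} at the random scale $\eta$, with $A=\wh M\le M$:
\[
\int\min(h^2,\wh M^2)\,dP_X\le c(\mu)\paren{\delta(\lambda)^2+B(\lambda)^2+Z^2+M^2W/n}.
\]
This inequality is trivial when $\wh M=0$. Pointwise,
\[
\big|[\wh f]-f^*\big|\le\min(|h|,2\wh M)+|g-f^*|+\big|[f^*]-f^*\big| .
\]
The last term vanishes in case (b). In case (a), Jensen's inequality gives $|[f^*(x)]-f^*(x)|\le\E[(|Y|-\wh M)_+|X=x]$, where $(X,Y)$ is a fresh observation and the sample is held fixed. By exchangeability,
\[
\E\norm{[f^*]-f^*}_2^2\le M^2\,\PP(|Y|>\wh M)\le M^2/(n+1).
\]
Taking expectations and using Lemma~\ref{le:noise}, we obtain
\begin{equation}\label{eq:master}
\E\big\|[\wh f]-f^*\big\|_2^2\le c(\mu)\paren{\norm{g-f^*}_2^2+\E B(\lambda)^2+M^2\,\frac{\cN(\lambda)+1}{n}} .
\end{equation}
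For $\mu=0$ we have $B(\lambda)^2=\lambda\norm{g}^2$, and Theorem~\ref{thm:oracle} follows.

If $r\le1/2$, then
\[
\inf_{g\in\cH}\paren{\norm{g-f^*}_2^2+\lambda\norm{g}^2}=\lambda\inner{f^*,(K+\lambda)^{-1}f^*}_{\mathcal L_2}\le\rho^2\tl^{2r},
\]
because $\lambda x^{2r}/(x+\lambda)\le\lambda^{2r}$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:oracle} with $\lambda=\lambda_*$ and \eqref{eq:star}.

If $r>1/2$, take $g=f^*_\cH$, $\mu=r-1/2$ and $\lambda=\max(\lambda_*,\lambda_1)$ in \eqref{eq:master}. By \eqref{eq:star}, \eqref{eq:Binner} and Lemma~\ref{le:cov}(b), the risk is at most $c(r)(M+\rho)^2\tl^{2r}$. Since $\lambda_*\ge\kappa n^{-1/(1+s)}$, we have $\lambda\le c(s)\lambda_*$. \qed

\subsection{Proof of Theorem \ref{thm:strong}}

Here $\lambda_0=\lambda_1$. Let $J\ge0$ be the least integer with $\lambda:=2^J\lambda_0\ge\lambda_*$, and let $\mathcal G=\{2^j\lambda_0:0\le j\le J\}$. Put $\mu=(r-1/2)_+$. We first find elements $g_\eta\in\cH$, with associated functions $B_\eta$, and a random variable $\Xi$ such that, for all $\eta\in\mathcal G$,
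\begin{equation}\label{eq:Xi}
\begin{gathered}
c_\mu B_\eta(\eta)+\norm{f^*-g_\eta}_n\le\eta^\theta\lambda^{r-\theta}\,\Xi,\qquad
\E[\Upsilon^2\Xi^2]\le c(r)\kappa^{-2r}\rho^2,\\
\norm{K^{-\theta}(g_\eta-f^*)}_2\le\lambda^{r-\theta}\kappa^{-r}\rho .
\end{gathered}
\end{equation}

In the inner case, take $g_\eta=f^*_\cH$ and $\Xi=c_\mu\Gamma\kappa^{-r}\rho$. Then \eqref{eq:Xi} follows from $B(\eta)\le(\eta/\lambda)^{1/2}B(\lambda)$, \eqref{eq:Binner} and Lemma~\ref{le:cov}(b).

In the outer case, let $g_\eta$ be the element of least norm with $Tg_\eta=\mathbf 1_{[\eta,\infty)}(K)f^*$. Then $B_\eta(\eta)=\eta^{1/2}\norm{g_\eta}\le\eta^r\norm{u}_2$ and $\|K^{-\theta}(g_\eta-f^*)\|_2\le\eta^{r-\theta}\norm{u}_2$. Take
\[
\Xi=c_0\norm{u}_2+\Big(\frac1n\sum_{i=1}^n\omega(X_i)\Big)^{1/2},\qquad \omega=\sum_{\eta\in\mathcal G}\eta^{-2r}(f^*-g_\eta)^2 .
\]
For $x>0$ we have $\sum_{\eta\in\mathcal G,\,\eta>x}(x/\eta)^{2r}\le(1-4^{-r})^{-1}$. Hence $\E\,\omega(X_i)\le c(r)\norm{u}_2^2$. Moreover $\E[\Upsilon^2|X_i]\le5$. This proves \eqref{eq:Xi}.

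Now let $\eta$ be the largest point of $\mathcal G$ with $\eta^\theta\lambda^{r-\theta}\Xi+Z_0\le\delta(\eta)/8$, and let $\eta=\lambda_0$ if there is none. If $\eta<\lambda$, this inequality fails at $2\eta$, so \eqref{eq:mono} gives
\[
\delta(\eta)\le\sqrt2\,\delta(2\eta)\le16\big(\eta^\theta\lambda^{r-\theta}\Xi+Z_0\big).
\]
Put $h=\wh f-g_\eta$. Since $\eta^\theta x^{1/2-\theta}\le(x+\eta)^{1/2}$, Lemma~\ref{le:cov}(a) gives
\[
\|K^{-\theta}Th\|_2\le\Upsilon\eta^{-\theta}\|(S_n+\eta)^{1/2}h\| .
\]
Proposition~\ref{prop:det} applies at scale $\eta$ with $g=g_\eta$, and yields
\begin{equation}\label{eq:path}
\big\|K^{-\theta}(\wh f-f^*)\big\|_2\le C\Upsilon\paren{\lambda^{-\theta}\delta(\lambda)+\lambda^{r-\theta}\Xi+\lambda_0^{-\theta}Z_0}+\lambda^{r-\theta}\kappa^{-r}\rho .
\end{equation}
Using $\cN_n\le n$ on $\Omega^c$, and then \eqref{eq:star}, we get
\[
\E[\Upsilon^2\delta(\lambda)^2]\le CM^2(\cN(\lambda)+L)/n\le c(r,s)M^2\tl^{2r}.
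\]
Next, $\Upsilon^2\le3n$, $\lambda_0^{-2\theta}\le n\kappa^{-2\theta}$ and $e^{-c\sqrt L}\le Cn^{-3}$. By Lemma~\ref{le:noise}(a) and \eqref{eq:star},
\[
\lambda_0^{-2\theta}\,\E[\Upsilon^2Z_0^2]\le C\kappa^{-2\theta}M^2/n\le C\kappa^{-2\theta}M^2\tl^{2(r-\theta)} .
\]
Together with \eqref{eq:Xi} and $\lambda\le\max(\lambda_0,2\lambda_*)$, this proves the bound in expectation. In the inner case, the deviation bound follows from \eqref{eq:path} on the intersection of $\{Z_0=0\}$ with the event in Lemma~\ref{le:cov}(b). \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $(e_j)$ be the standard basis of $\ell_2$.

(a) Put $J=\lceil n^{s/(2r+s)}\rceil$, $\xi=J^{-1/s}$, $a=(J\xi)^{1/2}\le1$ and $t=\xi^r/2$. Let $X$ be uniform on $\{ae_1,\dots,ae_J\}$. For $\sigma\in\{\pm1\}^J$, let $Y\in\{\pm1\}$ have conditional mean $t\sigma_j$ at $ae_j$. Then $K=\xi I$, so $\norm{K^{-r}f^*}_2=1/2$ and $\cN(\lambda)\le J(\xi/\lambda)^s=\lambda^{-s}$. These distributions thus belong to $\mathcal P(r,s)$.

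Flipping one sign changes the law of the sample by a Kullback--Leibler divergence of at most $3nt^2/J\le3/4$. By Pinsker's inequality, the total variation distance is at most $2/3$. Since $(y-t)^2+(y+t)^2\ge2t^2$ for all $y$, the risk averaged over $\sigma$ is at least $t^2/3\ge c(r,s)n^{-2r/(2r+s)}$.

(b) Put $q=n^{-2r}/2$, $p=1/(2n)$ and $a^2=n^{2r-1}/2$. Under $P_j$, for $j=1,2$, let $X$ equal $a(e_1+e_2)$ with probability $q$, $e_j$ with probability $p$, and $0$ otherwise. Let $Y=1$ at the first point and $Y=0$ elsewhere. Then $\cN\le2$, and $f^*$ coincides with $\inner{e_{3-j},\cdot}/a$ on the support. By H\"older's inequality,
\[
\norm{K^{-r}f^*}_2^2\le\norm{f^*}_2^{2(1-2r)}\big\|K^{-1/2}f^*\big\|_2^{4r}\le q^{1-2r}a^{-4r}\le2 .
\]
Hence $P_1,P_2\in\mathcal P(r,s)$.

With probability $(1-p)^n\ge1/2$, the point $e_j$ is not observed. Conditionally on this event, the sample has the same law under $P_1$ and $P_2$. For $\tilde f=\inner{w,\cdot}$, put $y=a(w_1+w_2)$. Since $p/(2a^2)=q$, the two errors add up to
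\[
2q(1-y)^2+p(w_1^2+w_2^2)\ge q\big(2(1-y)^2+y^2\big)\ge2q/3 .
\]
The larger of the two risks is therefore at least $q/6=n^{-2r}/12$. \qed

\section{Conclusion}

For bounded responses, clipped kernel CG and PLS with one parameter-free stopping rule are minimax optimal in expectation under every pair of conditions {\bf SC($r$)} and {\bf ID($s$)}. For $2r+s<1$, some step that leaves the kernel space, such as clipping, is necessary.

Several points are not settled here. For the unclipped estimators with $2r+s\le1$, a factor $(\log n)^{2r}$ separates Theorems~\ref{thm:strong} and~\ref{thm:lower}(b). Our deviation bound covers only the inner case, at the polynomial confidence level $1-Cn^{-3}$. Theorem~\ref{thm:strong} and case (b) of Theorem~\ref{thm:oracle} require $M$ to be known. Finally, a direct evaluation of {\bf (S1)} uses the spectrum of $K_n$ and costs more than the iterations themselves. A rule with the same guarantees that uses only a few products with $K_n$ would be of practical interest.

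\appendix
\section{Supplementary Material}

\subsection{Notation}

Put $z=T_n^*\Y$, and let $\nu$ be the spectral measure of $z$ for $S_n$. It has $m_{final}$ atoms, all positive. Write $F_\eta=\mathbf 1_{[0,\eta)}(S_n)$ and $F_\eta^\perp=I-F_\eta$. The residual polynomials of CG and PLS are
\[
p_m(x)=1-xq_m^{\rm CG}(x),\qquad \pi_m(x)=1-xq_m^{\rm PLS}(x).
\]
By \eqref{eq:def}, among polynomials $P$ of degree at most $m$ with $P(0)=1$, $p_m$ minimizes $\int P^2d\nu$ and $\pi_m$ minimizes $\int P^2x^{-1}d\nu$. Hence $p_m$ is orthogonal to all polynomials of degree less than $m$ for the measure $x\,d\nu$, and $\pi_m$ has the same property for $\nu$. We set
\[
R_m^2=\int p_m^2\,d\nu,\qquad d_m(\eta)^2=|\Y-K_n\alpha_m^{\rm CG}|_\eta^2=\int\frac{p_m^2}{x+\eta}\,d\nu\le\frac{R_m^2}{\eta}.
\]

For $1\le m\le m_{final}$, the polynomial $p_m$ has $m$ positive zeros $x_{1,m}<\dots<x_{m,m}$, and $\pi_m$ has $m$ positive zeros $y_{1,m}<\dots<y_{m,m}$. For $m=m_{final}$, both sets of zeros are the atoms of $\nu$. We use the classical interlacing of the zeros of orthogonal polynomials for $\nu$ and $x\,d\nu$ (\cite[Chapter~I, Section~7]{Chi78}, \cite[Chapter~2]{Han95}):
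\begin{equation}\label{eq:inter}
y_{j,m}\le x_{j,m}\quad(j\le m),\qquad x_{j,m-1}\le y_{j+1,m}\quad(j\le m-1).
\end{equation}
Since $a_m=\sum_j1/x_{j,m}$ and $b_m=\sum_j1/y_{j,m}$, this gives $a_m\le b_m$ and $b_m\le1/y_{1,m}+a_{m-1}$.

Let $P=1-xQ$ be either of the two residual polynomials. If $Q(0)\le1/\eta$, then all zeros of $P$ are at least $\eta$, and
\begin{equation}\label{eq:low}
0\le P\le1\quad\text{and}\quad0\le Q\le1/\eta\qquad\text{on }[0,\eta).
\end{equation}
Finally, with $g$ and $\mu$ as in Proposition~\ref{prop:det}, put $v=\Y-T_ng$ and $\cE(\eta)=|v|_\eta+c_\mu B(\eta)$. Thus $z=S_ng+T_n^*v$.

\subsection{Preparation of the proof}

The three lemmas below follow the scheme of Nemirovskii \cite{Nem86} and Hanke \cite{Han95}, as adapted to kernels in \cite{BK10}. The safeguard {\bf (S2)} is a variant of Nemirovskii's. Analyzing PLS through the iteration that minimizes $R_m$ also appears in \cite{Han95,LZ18}, and the exponential bound on $p_m$ in \cite{HR24}.

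\begin{lemma}\label{le:res}
For all $\eta>0$, we have $\norm{F_\eta g}\le c_\mu\eta^{-1/2}B(\eta)$ and $\nu([0,\eta))\le2\eta\cE(\eta)^2$. If $a_m\ge1/\eta$, then $R_m^2\le\eta\cE(\eta)^2$.
\end{lemma}

\begin{proof}
The first claim holds because $(1+x/\eta)^\mu\le2^\mu$ for $x<\eta$. The second follows from $\norm{F_\eta z}\le\sqrt{2\eta}\,|v|_\eta+\eta\norm{F_\eta g}$.

For the third, write $x_1=x_{1,m}$. Orthogonality of $p_m$ to $p_m/(x_1-x)$ for $x\,d\nu$ gives Nemirovskii's inequality
\[
R_m^2=\int\frac{x_1p_m^2}{x_1-x}\,d\nu\le\int_{[0,x_1)}\frac{x_1p_m^2}{x_1-x}\,d\nu .
\]
On $[0,x_1)$, the integrand is at most $p_m(x)\le e^{-a_mx}\le e^{-x/\eta}$. Using $e^{-t}(1+t)\le1$ and the definition of $c_\mu$, we obtain
\[
R_m\le\big\|e^{-S_n/(2\eta)}(T_n^*v+S_ng)\big\|\le\eta^{1/2}\big(|v|_\eta+c_\mu B(\eta)\big).\qedhere
\]
\end{proof}

The next lemma shows that neither method can overshoot in one step while the residual is large.

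\begin{lemma}\label{le:jump}
Let $1\le m\le m_{final}$ and $\eta>0$. If $a_{m-1}\le1/\eta$ and $R_{m-1}^2\ge\frac32\nu([0,\eta))$, then $b_m\le4/\eta$.
\end{lemma}

\begin{proof}
Write $y_1=y_{1,m}$ and $\phi=\pi_m/(1-x/y_1)$. This polynomial has degree $m-1$ and $\phi(0)=1$, so $\int\phi^2d\nu\ge R_{m-1}^2>0$. By \eqref{eq:inter}, its zeros, if any, are at least $x_{1,m-1}\ge\eta$. Hence $0\le\phi\le1$ on $[0,\eta)$. Orthogonality of $\pi_m$ and $\phi$ for $\nu$ gives
\[
y_1\int\phi^2d\nu=\int x\phi^2d\nu\ge\eta\paren{\int\phi^2d\nu-\nu([0,\eta))}\ge\frac\eta3\int\phi^2d\nu .
\]
Therefore $b_m\le1/y_1+a_{m-1}\le4/\eta$.
\end{proof}

\begin{lemma}\label{le:err}
Let $f$ be the CG or PLS estimator at step $m$. If $b_m\le4/\lambda$, then
\[
\big\|(S_n+\lambda)^{1/2}(f-g)\big\|\le C\big(d_m(\lambda)+\cE(\lambda)\big).
\]
\end{lemma}

\begin{proof}
Put $\eta=\lambda/4$ and write $f=Q(S_n)z$, $P=1-xQ$. Since $a_m\le b_m$, the bounds \eqref{eq:low} hold for both methods. From $f-g=Q(S_n)T_n^*v-P(S_n)g$ and Lemma~\ref{le:res},
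\[
\big\|F_\eta(S_n+\lambda)^{1/2}(f-g)\big\|\le5|v|_\lambda+\sqrt{2\lambda}\,\norm{F_\lambda g}\le5\cE(\lambda).
\]
Next, $S_n(f-g)=T_n^*v-P(S_n)z$, and $(x+\lambda)/x\le5$ for $x\ge\eta$. Hence
\[
\big\|F_\eta^\perp(S_n+\lambda)^{1/2}(f-g)\big\|\le5|v|_\lambda+5\Big(\int_{[\eta,\infty)}\frac{P^2}{x+\lambda}\,d\nu\Big)^{1/2}.
\]
For CG, the integral is at most $d_m(\lambda)^2$. For PLS, we use the minimality of $\pi_m$, and the bound $p_m^2-\pi_m^2\le1-\pi_m^2\le2x/\eta$ on $[0,\eta)$:
\[
\int_{[\eta,\infty)}\frac{\pi_m^2}{x}\,d\nu\le\int_{[\eta,\infty)}\frac{p_m^2}{x}\,d\nu+\int_{[0,\eta)}\frac{p_m^2-\pi_m^2}{x}\,d\nu\le5d_m(\lambda)^2+\frac8\lambda\nu([0,\lambda)).
\]
By Lemma~\ref{le:res}, the last term is at most $16\cE(\lambda)^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}

By \eqref{eq:Z}, $\cE(\lambda)\le\delta(\lambda)+c_\mu B(\lambda)+Z$. In view of Lemma~\ref{le:err}, it suffices to show that $b_{\wh m}\le4/\lambda$ and $d_{\wh m}(\lambda)\le\max(\delta(\lambda),2\cE(\lambda))$.

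{\bf First step:} a sufficient condition for {\bf (S1)}. Suppose that \eqref{eq:bal} holds. By \eqref{eq:Z} and \eqref{eq:mono},
\begin{equation}\label{eq:half}
|v|_t+c_\mu B(\lambda)\le\delta(t)/2\qquad\text{for all }0<t\le\lambda .
\end{equation}
In particular, $\cE(t)\le\delta(t)/2$ for these $t$. We claim that {\bf (S1)} holds at step $m$ if, for some $\eta\in(0,\lambda]$,
\begin{equation}\label{eq:suff}
a_m\le1/\eta\qquad\text{and}\qquad R_m^2\le\tfrac34\eta\,\delta(\eta)^2 .
\end{equation}
For $t\ge\eta$, we have $d_m(t)^2\le R_m^2/t\le\delta(t)^2$ by \eqref{eq:mono}. For $t<\eta$, we split the integral defining $d_m(t)^2$ at $\eta$. By \eqref{eq:low}, Lemma~\ref{le:res} and \eqref{eq:half}, the part below $\eta$ is at most
\[
\big\|F_\eta(S_n+t)^{-1/2}z\big\|^2\le\big(|v|_t+\eta^{1/2}\norm{F_\eta g}\big)^2\le\delta(t)^2/4 .
\]
The remaining part is at most $R_m^2/\eta\le\frac34\delta(t)^2$. This proves the claim.

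{\bf Second step:} the bound on $b_{\wh m}$. If $\wh m=0$, then $b_{\wh m}=0$. Otherwise both {\bf (S1)} and {\bf (S2)} fail at step $m=\wh m-1$. If $\lambda=\lambda_0$, the failure of {\bf (S2)} gives $b_{\wh m}\le4/\lambda$.

Suppose instead that \eqref{eq:bal} holds. If $a_m\ge1/\lambda$, then Lemma~\ref{le:res} and \eqref{eq:half} would give \eqref{eq:suff} with $\eta=1/a_m$, contradicting the failure of {\bf (S1)}. So $a_m<1/\lambda$. Since \eqref{eq:suff} also fails for $\eta=\lambda$,
\[
R_m^2>\tfrac34\lambda\,\delta(\lambda)^2\ge3\lambda\,\cE(\lambda)^2\ge\tfrac32\nu([0,\lambda)).
\]
Lemma~\ref{le:jump} now gives $b_{\wh m}\le4/\lambda$.

{\bf Final step:} the bound on $d_{\wh m}(\lambda)$. If {\bf (S1)} holds at $\wh m$, then $d_{\wh m}(\lambda)\le\delta(\lambda)$. If $a_{\wh m}\ge1/\lambda_0\ge1/\lambda$, then Lemma~\ref{le:res} gives $d_{\wh m}(\lambda)\le\cE(\lambda)$. In the remaining case, $a_{\wh m}<1/\lambda_0$ and $b_{\wh m+1}>4/\lambda_0$. Lemma~\ref{le:jump} at scale $\lambda_0$ then forces
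\[
R_{\wh m}^2<\tfrac32\nu([0,\lambda_0))\le\tfrac32\nu([0,\lambda))\le3\lambda\,\cE(\lambda)^2,
\]
so $d_{\wh m}(\lambda)\le2\cE(\lambda)$. \qed

\subsection{Proof of Proposition \ref{prop:transfer}}

We combine two known devices. The first is a pair of forward and reverse martingales, used by Aden-Ali et al.\ \cite{ACSZ23} to turn leave-one-out bounds into deviation bounds. The second is PAC-Bayesian smoothing by a Gaussian perturbation \cite{AC11,Ol16}, here with a covariance built from half of the sample.

By homogeneity we may take $A=1$. Write $P\phi=\int\phi\,dP_X$. For a random variable $U\in[0,1]$, convexity gives
\begin{equation}\label{eq:mgf}
\E e^{U}\le e^{2\E U},\qquad \E e^{-U}\le e^{-\E U/2},
\end{equation}
and the same holds conditionally. Put
\[
G_i=\sum_{l\le i}k_{X_l}\otimes k_{X_l},\qquad \tau_i(\beta)=\tr\big(G_i(G_i+\beta)^{-1}\big),
\]
so that $G_n=nS_n$ and $\tau_n(n\lambda)=\cN_n(\lambda)$. Eigenvalue interlacing for rank-one updates gives $\tau_{i-1}\le\tau_i\le\tau_{i-1}+1$.

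Fix $\beta_{\min}>0$. For an integer $d\ge1$, let $\beta_i(d)=\min\{\beta\ge\beta_{\min}:\tau_i(\beta)\le d\}$. Then
\[
\beta_i(d+1)\le\beta_{i-1}(d)\le\beta_i(d).
\]
Fix $d$ and $t>0$, and put $n_1=\lceil n/2\rceil$, $n_0=\lfloor n_1/2\rfloor$,
\[
\ell_i(x)=\inner{k_x,(G_i+\beta_i(d))^{-1}k_x},\qquad w_i=\frac{\ell_i}{1+\ell_i} .
\]
The functions $w_i$ take values in $[0,1]$ and are nonincreasing in $i$.

{\bf First step:} leverage of new points. By the Sherman--Morrison formula,
\[
w_{i-1}(X_i)=\inner{k_{X_i},(G_i+\beta_{i-1}(d))^{-1}k_{X_i}}\le\widetilde w_i:=\inner{k_{X_i},(G_i+\beta_i(d+1))^{-1}k_{X_i}}\le1 .
\]
Let $\mathcal F_i$ be the $\sigma$-field of events determined by $X_1,\dots,X_n$ and invariant under permutations of $X_1,\dots,X_i$. The variable $\widetilde w_l$ is $\mathcal F_i$-measurable for $l>i$. By exchangeability,
\[
\E[\widetilde w_i|\mathcal F_i]=\tau_i(\beta_i(d+1))/i\le(d+1)/i .
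\]
Also $\sum_{n_0<i\le n_1}1/i\le1$. Conditioning successively on $\mathcal F_{n_0+1},\dots,\mathcal F_{n_1}$ and using \eqref{eq:mgf}, we get
\[
\E\exp\Big(\sum_{n_0<i\le n_1}\widetilde w_i\Big)\le e^{2(d+1)} .
\]
Conditioning instead on the past, \eqref{eq:mgf} gives
\[
\E\exp\sum_{n_0<i\le n_1}\Big(\tfrac12Pw_{i-1}-w_{i-1}(X_i)\Big)\le1,\qquad
\E\exp\sum_{i>n_1}\big(w_{n_1}(X_i)-2Pw_{n_1}\big)\le1 .
\]
Apply Markov's inequality to these three bounds. With probability at least $1-3e^{-t}$, we first get $\frac{n_1}4Pw_{n_1}\le2(d+1)+2t$, and then
\begin{equation}\label{eq:lev}
\sum_{i>n_1}w_{n_1}(X_i)\le2n_1Pw_{n_1}+t\le17(d+1+t).
\end{equation}

{\bf Second step:} Gaussian smoothing. Condition on $X_1,\dots,X_{n_1}$, and put $H=G_{n_1}+\beta_{n_1}(d)$. Let $(\varphi_l)$ be an orthonormal basis of $\cH$. For a real sequence $\omega=(\omega_l)$, define
\[
\zeta_\omega(x)=\sum_l\omega_l\inner{\varphi_l,H^{-1/2}k_x},\qquad\psi_\omega=\min(\zeta_\omega^2,1),
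\]
with $\zeta_\omega(x)=0$ where the series diverges. For $h\in\cH$, let $\gamma_h$ be the law under which the $\omega_l$ are independent Gaussian variables with variance one and means $\inner{\varphi_l,H^{1/2}h}$. The Kullback--Leibler divergence of $\gamma_h$ from $\gamma_0$ is $\frac12\inner{h,Hh}$. Under $\gamma_h$, the variable $\zeta_\omega(x)$ is Gaussian with mean $h(x)$ and variance $\ell_{n_1}(x)$. By symmetry for the lower bound, and by Jensen's inequality for the upper bound,
\begin{equation}\label{eq:smooth}
\tfrac12\min(h(x)^2,1)\le\int\psi_\omega(x)\,d\gamma_h(\omega)\le h(x)^2+2w_{n_1}(x).
\end{equation}

Put $\Phi(\omega)=\sum_{i>n_1}\big(\frac12P\psi_\omega-\psi_\omega(X_i)\big)$. By \eqref{eq:mgf} and Fubini's theorem, $\E\int e^{\Phi}d\gamma_0\le1$. So $\log\int e^\Phi d\gamma_0\le t$ with probability at least $1-e^{-t}$. On this event, the Donsker--Varadhan inequality gives
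\[
\int\Phi\,d\gamma_h\le\tfrac12\inner{h,Hh}+t\qquad\text{for all }h\in\cH .
\]
We insert \eqref{eq:smooth} and \eqref{eq:lev}, and use $n-n_1\ge n/3$. With probability at least $1-4e^{-t}$, for all $h\in\cH$,
\begin{equation}\label{eq:fixedd}
\frac n{12}P\min(h^2,1)\le\inner{h,(G_n+\beta_{n_1}(d))h}+35(d+1+t).
\end{equation}

{\bf Final step:} all scales at once. Apply \eqref{eq:fixedd} for every $d\ge1$, with $t+d$ in place of $t$. The total failure probability is at most $4e^{-t}/(e-1)\le3e^{-t}$. Given $\beta\ge\beta_{\min}$, choose $d=\lfloor\tau_n(\beta)\rfloor+1$, so that $\beta_{n_1}(d)\le\beta$. We obtain
\[
nP\min(h^2,1)\le12\inner{h,(G_n+\beta)h}+1260\big(\tau_n(\beta)+1+t\big)
\]
for all $h\in\cH$ and $\beta\ge\beta_{\min}$. The event on which this holds decreases as $\beta_{\min}\downarrow0$. The inequality therefore holds for all $h$ and all $\beta>0$ with probability at least $1-3e^{-t}$. Let $W$ be the least $t\ge0$ for which it does, and put $\beta=n\lambda$. \qed

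\subsection{More technical lemmas}

\begin{proof}[Proof of Lemma \ref{le:noise}]
We use the following Hanson--Wright inequality \cite{GSS21}. Let $\eps_1,\dots,\eps_n$ be independent and centered, with $\E e^{|\eps_i|/\sigma}\le2$. For every symmetric matrix $A$ and every $t>0$,
\[
\PP\big(|\beps^\top A\beps-\E\beps^\top A\beps|\ge\sigma^2t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\norm{A}_{HS}^2},\frac{t^{1/2}}{\norm{A}^{1/2}}\Big\}\Big).
\]

(a) Condition on the design. Under {\bf (Bernstein)}, the inequality applies with $\sigma=2M$. Let $\Pi_j$ be the projector onto the first $j$ eigenvectors of $K_n$, ordered by decreasing eigenvalue. Put
\[
V=\max_{j\le n}\big(M^{-2}\beps^\top\Pi_j\beps-2j\big)_+ .
\]
Since $\beps^\top\Pi_j\beps$ has conditional mean at most $M^2j$,
\[
\PP(V>t)\le\sum_{j\ge1}2e^{-c\sqrt{j+t}}\le Ce^{-c\sqrt t}.
\]
Let $1\ge\xi_1\ge\dots\ge\xi_n$ be the eigenvalues of $K_n(K_n+\eta)^{-1}$, and put $\xi_{n+1}=0$. Summation by parts gives, for all $\eta>0$,
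\begin{equation}\label{eq:abel}
|\beps|_\eta^2=\frac1n\sum_j(\xi_j-\xi_{j+1})\,\beps^\top\Pi_j\beps\le\frac{M^2}{n}\big(2\cN_n(\eta)+V\big).
\end{equation}
Since $\sqrt2/4\le3/8$, we get $Z_0^2\le M^2(V-L)_+/n$. Both claims follow.

(b) For $1\le j\le n$, let $t_j=\inf\{t\ge0:\PP(|Y|>t)\le j/n\}$. Then $t_n=0$, $\PP(|Y|>t_j)\le j/n$, and $\PP(\wh M<t_j)\le(1-j/n)^n\le e^{-j}$. The least index $\hat\jmath$ with $t_{\hat\jmath}\le\wh M$ therefore satisfies $\PP(\hat\jmath=j)\le e^{1-j}$.

For each $j$, write $\beps=\beps'+\beps''$, where the two terms are obtained by centering $Y_i\mathbf 1\{|Y_i|\le t_j\}$ and $Y_i\mathbf 1\{|Y_i|>t_j\}$ conditionally on $X_i$. The first term satisfies {\bf (Bernstein)} with constant $t_j$. So \eqref{eq:abel} holds for it, with $t_j$ in place of $M$ and with a variable $V_j$ satisfying $\E V_j^2\le C$. (If $t_j=0$, then $\beps'=0$ and we take $V_j=0$.) The variable $U_j=n\norm{\beps''}_n^2$ is a sum of independent terms in $[0,4M^2]$, and has mean at most $M^2j$. Thus $\E U_j^2\le5M^4j^2$.

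On $\{\hat\jmath=j\}$ we have $t_j\le\wh M\le M$, so $Z_0^2\le2(M^2V_j+U_j)/n$. By the Cauchy--Schwarz inequality,
\[
\E Z_0^2\le\frac{CM^2}n\sum_{j\ge1}j\,e^{(1-j)/2}\le\frac{CM^2}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:cov}]
We use the intrinsic Bernstein inequality \cite[Theorem~7.7.1]{Tr15}. Let $A_j$ be independent centered symmetric matrices with $A_j\preceq UI$ and $\sum_j\E A_j^2\preceq\Sigma$. For $t\ge\norm{\Sigma}^{1/2}+U/3$,
\[
\PP\Big(\lambda_{\max}\Big(\sum_jA_j\Big)\ge t\Big)\le\frac{4\,\tr\,\Sigma}{\norm{\Sigma}}\exp\Big(-\frac{t^2/2}{\norm{\Sigma}+Ut/3}\Big).
\]
We apply it to operators by compressing them to the leading eigenspaces of $S$ and passing to the limit.

(a) Let $\Omega=\{S+\lambda_1\preceq4(S_n+\lambda_1)\}$. Claim (a) is then immediate, since $\kappa/\lambda_1\le n$. It remains to bound $\PP(\Omega^c|X_i)$. The event $\Omega$ always holds if $\norm{S}\le\lambda_1$, so assume $\norm{S}>\lambda_1$.

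Let $S'$ be the empirical covariance operator of the points $X_j$ with $j\ne i$. Take
\[
A_j=(S+\lambda_1)^{-1/2}(S-k_{X_j}\otimes k_{X_j})(S+\lambda_1)^{-1/2},\qquad U=\kappa/\lambda_1,
\]
together with $\Sigma=(n-1)US(S+\lambda_1)^{-1}$ and $t=(n-1)/2$. Then $\tr\,\Sigma/\norm{\Sigma}\le2U$ and $(n-1)/U\ge40\log n$. Hence $S+\lambda_1\preceq2(S'+\lambda_1)$, except on an event that is independent of $X_i$ and has probability at most $8Ue^{-3(n-1)/(28U)}\le n^{-3}$. Since $S'\preceq2S_n$, we conclude that $\PP(\Omega^c|X_i)\le n^{-3}$.

(b) We always have $\Gamma^2\le\tl^{-2\mu}\le n$, because $\tl\ge n^{-1/(2r+s)}$. So $\Omega^c$ contributes at most a constant to $\E[\Upsilon^2\Gamma^2]$. If $\mu\le1/2$, operator monotonicity of $x^{2\mu}$ gives $S^{2\mu}\preceq4(S_n+\lambda)^{2\mu}$ on $\Omega$, so $\Gamma\le2$ there.

If $\mu>1/2$, we use $\Gamma\le1+\lambda^{-\mu}\norm{S^\mu-S_n^\mu}$ and the standard bounds
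\[
\norm{S^\mu-S_n^\mu}\le\norm{S-S_n}^\mu\quad(\mu\le1),\qquad
\norm{S^\mu-S_n^\mu}_{HS}\le\mu\kappa^{\mu-1}\norm{S-S_n}_{HS}\quad(\mu>1).
\]
With $\Delta=\norm{S-S_n}_{HS}/\kappa$, these give
\[
\Gamma\le1+c(r)\,n^{\mu/(2r+s)}\Delta^{\min(\mu,1)} .
\]
Here $\mu/(2r+s)<\frac12\min(\mu,1)$, since $r>1$. We have $\E\Delta^2\le1/n$. By Hoeffding's inequality in Hilbert space, $\Delta\le C\sqrt{\log n/n}$ with probability at least $1-n^{-3}$. Both claims on $\Gamma$ follow.

Finally, on $\Omega$,
\[
\cN_n(\lambda)\le4\,\tr\big(S_n(S+\lambda)^{-1}\big)=\frac4n\sum_i\big\|(S+\lambda)^{-1/2}k_{X_i}\big\|^2 .
\]
The summands are independent, have mean $\cN(\lambda)$, and lie in $[0,\kappa/\lambda_1]$. By \eqref{eq:mgf}, their average is at most $2\cN(\lambda)+3/80$ with probability at least $1-n^{-3}$. This gives $\cN_n(\lambda)\le8\cN(\lambda)+1$.
\end{proof}

\end{document}
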